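\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\es{\,\lrcorner\,}
\def\la{\langle}
\def\ra{\rangle}
\def\n{\nabla}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\ZM{\mathbb{Z}}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{tr}}
\def\Id{\mathrm{Id}}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ere}[ede]{Remark}

\title{Twistor Forms on Negatively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non--zero twistor $2$--form on a compact Riemannian
manifold of dimension $n\ge4$ with non--positive sectional curvature, or
with Anosov geodesic flow, has no zeros and becomes parallel after a
conformal change. In negative curvature such a form exists if and only if
the metric is globally conformally K\"ahler. We also classify the twistor
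forms of all degrees on compact negatively curved manifolds of dimension
$4\le n\le 7$.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Bochner and Yano, compact manifolds of negative
curvature have no conformal vector fields. Conformal vector fields have two
natural generalizations in higher degree: conformal Killing symmetric
tensors, and {\em twistor forms} (also called conformal Killing--Yano
tensors, cf. \cite{sem}). The vanishing theorem was extended to trace--free
symmetric tensors by Dairbekov and Sharafutdinov \cite{ds2}, see also
\cite{hms}. We are interested here in the corresponding problem for forms.

The Weitzenb\"ock formula shows that twistor forms on compact manifolds are
parallel if the curvature {\em operator} is non--positive (cf. \cite{sem}).
Under a hypothesis on the {\em sectional} curvature alone, the closest
earlier results are due to Barberis, Moroianu and Semmelmann \cite{bms}.
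They concern Killing forms, that is, co--closed twistor forms: on compact
negatively curved manifolds of dimension $n\ge4$, Killing $2$--forms are
parallel and Killing $3$--forms vanish.

General twistor forms behave differently. Their equation is conformally
invariant, so small conformal deformations of compact complex hyperbolic
manifolds are negatively curved and carry non--parallel twistor $2$--forms.
Moreover, the first integrals of the geodesic flow used in \cite{bms} are
no longer available, and the form may a priori have zeros.

We show that conformal changes are the only source of non--parallel
examples in degree $2$, in every dimension $n\ge 4$ and without any
pinching assumption. The result holds in non--positive curvature, and also
for metrics with Anosov geodesic flow (Theorem \ref{main}). In negative
curvature and up to dimension $7$ we treat all degrees (Theorem \ref{low}).
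The problem for arbitrary degree in arbitrary dimension is not solved here.

Section 2 contains background material. In Section 3 we derive pointwise
restrictions from the conformal Killing tensors attached to a twistor form,
which reduce the problem in degree $2$ to forms whose square is a multiple
of the identity. We describe the zeros of such forms in Section 4. In
Section 5 we prove that on compact aspherical manifolds these forms are
nowhere zero and conformally K\"ahler, whatever the metric. Section 6 deals
with $3$--forms, and the results are assembled in Section 7.

\section{Preliminaries}

Manifolds are smooth, connected and without boundary. We use the metric to
identify vectors with $1$--forms, and a $2$--form $u$ with the endomorphism
$X\mapsto u(X):=X\es u$. Repeated indices are summed over an orthonormal
basis $\{e_i\}$.

\begin{ede} A $p$--form $u$ on $(M^n,g)$ is called a {\em twistor form} if
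\begin{equation}\label{tw}
\n_Xu=X\es\alpha-X\wedge\beta,\qquad\forall\ X\in TM,
\end{equation}
where $\alpha:=\frac1{p+1}du$ and $\beta:=\frac1{n-p+1}\delta u$. It is a
{\em Killing form} if moreover $\beta=0$.
\end{ede}

We will often use the following consequence of (\ref{tw}):
\begin{equation}\label{vv}
X\es\n_Xu=-|X|^2\beta+X\wedge(X\es\beta).
\end{equation}
Three general facts from \cite{sem} will be needed. The Hodge dual of a
twistor form is a twistor form. A twistor form is determined by its
$2$--jet at one point. Finally, if $u$ is a twistor $p$--form for $g$ and
$s$ is a positive function, then
\begin{equation}\label{conf}
\hat u:=s^{-(p+1)}u\quad\hbox{is a twistor form for}\quad \hat g:=s^{-2}g.
\end{equation}
If $s$ is a constant multiple of $|u|$, then $\hat u$ has constant length
with respect to $\hat g$.

The next observation also goes back to Semmelmann \cite{sem}. We include
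the short argument.

\begin{elem}\label{kil} If the fundamental $2$--form of an almost Hermitian
structure, or the fundamental $3$--form of a $G_2$--structure, is a twistor
form, then it is a Killing form.
\end{elem}

\begin{proof} In the first case, differentiating $|u(X)|^2=|X|^2$ in the
direction of $X$ and using (\ref{vv}) gives $\la\beta,u(X)\ra=0$ for all
$X$, so $\beta=0$. In the second case, let $Y,Z$ be orthonormal and put
$X:=u(Y,Z,\cdot)$. Then $X,Y,Z$ are orthonormal and $u(X,Y,\cdot)=Z$.
Differentiating the identity $|u(X,Y,\cdot)|^2=|X\wedge Y|^2$ gives
$0=(\n_Xu)(X,Y,Z)=-\beta(Y,Z)$.
\end{proof}

The structures obtained in this way are the {\em nearly K\"ahler} and the
{\em nearly parallel} $G_2$--structures. The latter are Einstein with
non--negative scalar curvature (cf. \cite{fg}, \cite{fkms}). For the former
we have the following result of Nagy.

\begin{ath}[\cite{nagy}]\label{nagy} A complete simply connected nearly
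K\"ahler manifold is a product $N\times F$, where $N$ is K\"ahler, $F$ is
compact and nearly K\"ahler, and $TN=\{X\ |\ \n_XJ=0\}$. Either factor may
be a point.
\end{ath}

\section{Conformal Killing tensors}

We view a symmetric tensor field as a function $P$ on $TM$ which is a
homogeneous polynomial on each fibre. It is a {\em conformal Killing
tensor} if the polynomial $v\mapsto(\n_vP)(v)$ is divisible by $|v|^2$. The
trace--free part of $P$ differs from $P$ by a multiple of $|v|^2$, so it is
then a conformal Killing tensor as well.

\begin{ath}[{\cite{ds2}, \cite[Prop. 6.6]{hms}}]\label{ds} On a compact
manifold of non--positive sectional curvature, every trace--free conformal
Killing tensor of positive degree is parallel. It vanishes if the sectional
curvature is negative.
\end{ath}

We say that a $2$--form $u$ has {\em scalar square} if $u^2=-s^2\Id$ for
some function $s\ge0$. Since $s$ is a constant multiple of $|u|$, it is
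locally Lipschitz, and $s^2$ is smooth.

\begin{epr}\label{sq} Let $u$ be a twistor $2$--form on a compact manifold
$M$.

$(i)$ If the geodesic flow of $M$ is Anosov, then $u$ has scalar square.

$(ii)$ If $M$ has non--positive sectional curvature, then $u$ has scalar
square or is parallel.
\end{epr}

\begin{proof} Let $P(v):=|u(v)|^2$. By (\ref{vv}),
\begin{equation}\label{ck}
(\n_vP)(v)=|v|^2\theta(v),\qquad\hbox{where}\quad
\theta(v):=-2\la\beta,u(v)\ra .
\end{equation}
This is the well--known fact that $u^2$ is a conformal Killing tensor.

$(i)$ Equation (\ref{ck}) shows that the integral of the $1$--form $\theta$
over every closed geodesic vanishes. If the geodesic flow is Anosov, such a
$1$--form is exact by \cite{ds1}, say $\theta=d\varphi$. The function
$P-\varphi$ on the unit tangent bundle is then invariant under the geodesic
flow, hence constant by ergodicity. Thus $P$ is constant on each unit
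sphere.

$(ii)$ By Theorem \ref{ds}, the trace--free part of $u^2$ is parallel.
Assume that it is not zero. Its eigenspaces define a splitting
$M_1\times\dots\times M_r$, $r\ge2$, of the universal cover. They are
preserved by $u$, hence by $\n_Xu$ for every $X$. For $X\in TM_i$ and
$Z\in TM_j$ with $i\ne j$ we get from (\ref{vv})
$$0=(\n_Xu)(X,Z)=-|X|^2\beta(Z),$$
so $\beta=0$. Consequently $\n u=\alpha$ is totally skew--symmetric, and it
vanishes as soon as two of its arguments are tangent to different factors.
It follows that $u=u_1+\dots+u_r$, where $u_j$ is a Killing form on $M_j$
with $u_j^2=-s_j^2\Id$. Differentiating $|u_j(X)|^2=s_j^2|X|^2$ in the
direction of $X$ shows that $s_j$ is constant. If $s_j\neq0$, then
$u_j/s_j$ is a nearly K\"ahler structure on $M_j$. As $M_j$ is
contractible, the compact factor in Theorem \ref{nagy} is a point, so $u_j$
is parallel.
\end{proof}

For a $3$--form $u$, let $A_v$ be the skew--symmetric endomorphism
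$v\es u$. We extend $v\mapsto A_v$ and the metric complex--linearly. A
complex vector $v$ is {\em null} if $\la v,v\ra=0$. In \cite{bms} the
spectrum of $A_v$ for real $v$ is used to study Killing $3$--forms. For
twistor forms we obtain information on null vectors.

\begin{epr}\label{nil} Let $u$ be a twistor $3$--form on a compact manifold
of negative sectional curvature. Then $A_v$ is nilpotent for every null
vector $v$.
\end{epr}

\begin{proof} Put $P_k(v):=\tr(A_v^{2k})$ for $k\ge1$. Since $A_v(v)=0$, we
have $\tr(A_v^{2k-1}\circ(v\wedge w))=0$ for every $w$. From (\ref{vv}) we
obtain
$$(\n_vP_k)(v)=-2k|v|^2\,\tr(A_v^{2k-1}\circ\beta).$$
By Theorem \ref{ds}, $P_k$ is divisible by $|v|^2$. The odd powers of $A_v$
are trace--free, so for null $v$ all positive powers of $A_v$ are
trace--free.
\end{proof}

\section{Twistor 2--forms with scalar square}

No assumption on the curvature is made in this section and the next one.
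Let $u\not\equiv0$ be a twistor $2$--form with $u^2=-s^2\Id$ on a compact
manifold $(M^n,g)$, $n\ge 4$. The dimension is then even, $n=2m$. We denote
by $Z$ the zero set of $u$ and put $M_0:=M\setminus Z$.

Around $x\in Z$ we use normal coordinates $v\in T_xM$, and we trivialize
the bundles by radial parallel transport. The $2$--jet of $u$ at $x$ does
not vanish, so
$$u(\exp_xv)=U(v)+O(|v|^{k+1}),$$
where $U\not\equiv 0$ is a homogeneous polynomial of degree $k\in\{1,2\}$
with values in $\Lambda^2T_xM$. We call $k$ the {\em order} of the zero
$x$. Clearly $U(v)^2$ is a multiple of the identity for every $v$.

\begin{elem}\label{zero} $(i)$ At a zero of order $1$, both $\alpha$ and
$\beta$ are non--zero, and
\begin{equation}\label{u1}
U(v)=v\es\alpha-v\wedge\beta,\qquad U(v)^2=-|v\wedge\beta|^2\Id.
\end{equation}
Near this point, $Z$ is contained in a smooth arc.

$(ii)$ At a zero of order $2$ one has $s=c|v|^2+O(|v|^3)$ with $c>0$. In
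particular such a zero is isolated.
\end{elem}

\begin{proof} $(i)$ The first formula is (\ref{tw}). By (\ref{vv}), the
image of $v$ under $U(v)$ has length $|v|\,|v\wedge\beta|$, which gives the
second formula. Since $U\not\equiv0$ we have $\beta\ne0$. If $\alpha$ were
zero, $U(v)$ would have rank at most $2$, whereas it is invertible for
$v\notin\RM\beta$. Finally, the kernel of $v\mapsto\n_vu$ is $\RM\beta$.
Hence $n-1$ of the components of $u$ have independent differentials at $x$,
and their common zero set is locally an arc.

$(ii)$ The curvature acts trivially on $u_x=0$, so at $x$ the expression
$$T(X,Y):=\n^2_{X,Y}u=Y\es\n_X\alpha-Y\wedge\n_X\beta$$
is symmetric in $X$ and $Y$. Put
$\rho:=\frac1{n-2}e_i\es\n_{e_i}\alpha$. Since $\delta\beta=0$, the
equality $e_i\es T(X,e_i)=e_i\es T(e_i,X)$ reads
$$-(n-1)\n_X\beta=-(n-2)X\es\rho-\n_X\beta,$$
whence $\n_X\beta=X\es\rho$. Since $d\alpha=0$, the equality
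$e_i\wedge T(X,e_i)=e_i\wedge T(e_i,X)$ then reads
$3\n_X\alpha=\n_X\alpha+2X\wedge\rho$, whence $\n_X\alpha=X\wedge\rho$.
Therefore
$$2U(v)=T(v,v)=|v|^2\rho-2v\wedge(v\es\rho).$$
The right hand side is $|v|^2$ times the image of $\rho$ under the
reflection in $v^\perp$. It has norm $|v|^2|\rho|$, and $\rho\neq0$ because
$U\not\equiv0$.
\end{proof}

On $M_0$ we consider the almost Hermitian structure
$$\hat g:=s^{-2}g,\qquad J:=s^{-1}u,\qquad
\omega:=\hat g(J\cdot,\cdot)=s^{-3}u.$$

\begin{elem}\label{nk} $(M_0,\hat g,J)$ is a complete nearly K\"ahler
manifold.
\end{elem}

\begin{proof} The set $M_0$ is connected by Lemma \ref{zero}, and the
structure is nearly K\"ahler by (\ref{conf}) and Lemma \ref{kil}. If
$Z\ne\emptyset$, then $s\le C\,\mathrm{dist}(\cdot,Z)$ for some constant
$C$. Every curve which leaves all compact subsets of $M_0$ thus has
infinite length for $\hat g$.
\end{proof}

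\section{The case where $M$ is aspherical}

We keep the notation of the previous section and assume in addition that
the universal cover $\tilde M$ is contractible. The group
$\Gamma:=\pi_1(M)$ is then infinite and torsion--free, and has
cohomological dimension $n$. Our goal is the following

\begin{ath}\label{asph} Let $u\not\equiv0$ be a twistor $2$--form with
scalar square on a compact aspherical Riemannian manifold of dimension
$n\ge4$. Then $u$ has no zeros, and $(M,\hat g,J)$ is K\"ahler.
\end{ath}

Let $\tilde Z$ and $\tilde M_0$ be the preimages of $Z$ and $M_0$ in
$\tilde M$. By Lemma \ref{zero}, $\tilde Z$ is contained in a locally
finite union of smooth arcs. Discs of dimension at most $n-2$ in general
position avoid these arcs, so $\tilde M_0$ is $(n-3)$--connected. In
particular it is connected and simply connected. We prove the theorem in
three steps.

\begin{elem}\label{ka} $(M_0,\hat g,J)$ is K\"ahler.
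\end{elem}

\begin{proof} Write $\tilde M_0=N\times F$ as in Theorem \ref{nagy} and
suppose that $F$ is not a point. The compact manifold $F$ is
$(n-3)$--connected, so $\dim F\ge n-2$. Thus $N$ is a point or a simply
connected surface. The group $\Gamma$ preserves $\hat g$ and $J$, hence the
splitting, and therefore acts on $N$. This action is proper since $F$ is
compact, and it is then free since $\Gamma$ is torsion--free. Being
infinite, $\Gamma$ must be the fundamental group of an aspherical surface
$N/\Gamma$. Its cohomological dimension is then at most $2$, a
contradiction.
\end{proof}

In the second step we use square integrable harmonic $1$--forms on complete
K\"ahler manifolds, in the spirit of Gromov \cite{gro} and Li \cite{li}.

\begin{elem}\label{two} The form $u$ has no zeros of order $2$.
\end{elem}

\begin{proof} Otherwise, let $x_1\ne x_2$ be two lifts to $\tilde M$ of
such a zero. Choose small disjoint geodesic balls $B_j$ around $x_j$
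containing no other zero, and put $E_j:=B_j\setminus\{x_j\}$. By Lemma
\ref{zero}\,$(ii)$, the inversion $v\mapsto v/|v|^2$ is a bi--Lipschitz map
from $(E_j,\hat g)$ to the exterior $E$ of a ball in $\RM^n$.

Let $\chi$ be a smooth function with compact support in $B_1$, equal to $1$
near $x_1$. Then $d\chi$ has compact support in $E_1$. In the Hilbert space
of $L^2$ $1$--forms on $(\tilde M_0,\hat g)$, let $\gamma$ be the component
of $d\chi$ orthogonal to the closure of $dC^\infty_c(\tilde M_0)$. The form
$\gamma$ is closed and co--closed, hence smooth and harmonic. The Laplacian
of a K\"ahler manifold commutes with $J$, so $J\gamma$ is a harmonic $L^2$
form. As $\hat g$ is complete, $J\gamma$ is closed. Since $E_1$ is simply
connected, $J\gamma=dh$ on $E_1$. For some non--zero constant $c_m$, the
Stokes formula now gives
$$\|\gamma\|^2_{L^2}=(\gamma,d\chi)_{L^2}
=c_m\int_{E_1}J\gamma\wedge d\chi\wedge\omega^{m-1}
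=c_m\int_{E_1}d(h\,d\chi\wedge\omega^{m-1})=0.$$

There exist therefore $f_k\in C^\infty_c(\tilde M_0)$ such that
$h_k:=\chi-f_k$ satisfies $\|dh_k\|_{L^2}\to0$. Each $h_k$ equals $1$ near
$x_1$ and $0$ near $x_2$. For every smooth function $w$ on $\overline E$
vanishing near infinity, integration by parts along the rays yields Hardy's
inequality
$$\int_E\frac{w^2}{r^2}\le\frac4{(n-2)^2}\int_E|dw|^2$$
(the term on $\partial E$ has the favourable sign). We apply it to $h_k-1$
on $E_1$ and to $h_k$ on $E_2$. It follows that $h_k\to1$ in
$L^2_{loc}(E_1)$ and $h_k\to0$ in $L^2_{loc}(E_2)$. This contradicts the
Poincar\'e inequality on a connected, relatively compact smooth domain of
$\tilde M_0$ meeting both $E_1$ and $E_2$.
\end{proof}

The last step is immediate in dimension $n>4$. In dimension $4$ we use the
classical principle that a rational curve with trivial normal bundle sweeps
out the complex surface containing it.

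\begin{elem}\label{one} The form $u$ has no zeros of order $1$.
\end{elem}

\begin{proof} Let $x$ be such a zero. Since $u=s^3\omega$ and $d\omega=0$,
we have $ds\wedge\alpha=0$ on $M_0$. By (\ref{u1}), the smooth function
$s^2$ equals $|v\wedge\beta_x|^2+O(|v|^3)$. If $v$ is a unit vector
orthogonal to $\beta_x$, then $ds$ tends to $|\beta_x|v$ along $\exp_x(tv)$
as $t\searrow0$. Thus $v\wedge\alpha_x=0$ for every $v\perp\beta_x$. A
non--zero $3$--form is divisible by at most three independent $1$--forms,
so $n=4$.

We orient $\tilde M$ by means of $J$. Then $u$ is a section of the rank $3$
bundle $\Lambda^2_+\tilde M$, transverse to the zero section by (\ref{u1})
and Lemma \ref{two}. Hence $\tilde Z$ is a properly embedded
$1$--dimensional submanifold. It has at least two components, because
$\Gamma$ cannot act freely and properly on a line or on a circle.

We next look at the geometry near a point $y\in\tilde Z$. As
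$\varepsilon\to0$, the pull--backs of $\hat g$ and $J$ by
$v\mapsto\exp_y(\varepsilon v)$ converge smoothly, on compact subsets of
$T_y\tilde M\setminus\RM\beta_y$, to
$$g_0=|v\wedge\beta_y|^{-2}g_y\qquad\hbox{and}\qquad
J_0=|v\wedge\beta_y|^{-1}U(v).$$
In cylindrical coordinates around the axis $\RM\beta_y$ we have
$$g_0=|\beta_y|^{-2}\Big(g_{S^2}+\frac{dt^2+dr^2}{r^2}\Big).$$
Moreover $\beta_y\es\alpha_y=U(\beta_y)=0$, so $U(v)$ preserves the plane
spanned by $v$ and $\beta_y$. The limit is thus a K\"ahler product
$S^2\times H^2$. This has two consequences.

First, the convergence is uniform in $y$ since $Z$ is compact. Hence
$(\tilde M_0,\hat g)$ has bounded curvature and positive injectivity
radius. By the monotonicity formula, the diameter of a connected compact
complex curve in $\tilde M_0$ is bounded in terms of its area.

Second, the spheres $S^2\times\{\hbox{point}\}$ have trivial normal bundle,
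so they persist under small perturbations of the complex structure, together
with their deformations (cf. \cite[Chapter 3]{ms}). For each component $L$
of $\tilde Z$ we therefore obtain a family of embedded holomorphic spheres
in $\tilde M_0$ which fills an open set, and whose members are small
spheres linking $L$.

Fix $L$, and let $\mathcal C$ be the irreducible component containing this
family in the Barlet space of compact $1$--cycles of $\tilde M_0$ (cf.
\cite{bm}). The generic member of $\mathcal C$ is irreducible, so all
members are connected. They are homologous, so they have the same area, and
thus uniformly bounded diameter. By Bishop's compactness theorem, the
projection
$$\{(C,z)\in\mathcal C\times\tilde M_0\ |\ z\in C\}\to\tilde M_0$$
is proper. By Remmert's theorem its image is an analytic subset. This image
contains an open set, so it is the whole of $\tilde M_0$.

Let now $C'$ be one of the holomorphic spheres linking another component
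$L'$, and choose $C\in\mathcal C$ meeting $C'$. All intersection numbers of
compact curves vanish, since $\tilde M$ is contractible. By positivity of
intersections, distinct irreducible compact curves are disjoint. As $C$ is
connected, it is a multiple of $C'$. On the other hand, $C$ generates
$H_2(\tilde M\setminus L,\ZM)\cong\ZM$, whereas $C'$ is null--homologous in
$\tilde M\setminus L$. This contradiction proves the lemma.
\end{proof}

Lemmas \ref{ka}, \ref{two} and \ref{one} together prove Theorem \ref{asph}.

\begin{ere} Both conclusions of Theorem \ref{asph} fail on round spheres.
The nearly K\"ahler form of $S^6$ is a twistor form with scalar square, and
the K\"ahler form of $\CM^m$ defines through {\rm(\ref{conf})} a twistor
form on $S^{2m}$ with a zero of order $2$.
\end{ere}

\section{Twistor 3--forms}

We first determine, in low dimensions, the forms allowed by Proposition
\ref{nil}. We write $e^{ijk}$ for $e_i\wedge e_j\wedge e_k$, and similarly
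for $2$--forms.

\begin{elem}\label{alg} Let $u$ be a non--zero $3$--form on the Euclidean
space $\RM^n$, $6\le n\le 8$, such that $A_v$ is nilpotent for every null
vector $v\in\CM^n$. Up to a positive factor and an orthogonal
transformation, either $n=6$ and $u=\mathrm{Re}(dz_1\wedge dz_2\wedge
dz_3)$, or $n=7$ and $u$ is the standard $G_2$--form.
\end{elem}

\begin{proof} The quadratic form $\tr(A_v^2)$ vanishes on the null cone, so
\begin{equation}\label{min}
|v\es u|^2=c|v|^2,\qquad\forall\ v\in\RM^n,
\end{equation}
for some $c>0$. This says that $u$ is a critical point of the norm on its
$\mathrm{SL}(n,\RM)$--orbit, and also on its $\mathrm{SL}(n,\CM)$--orbit.
By the theorems of Kempf--Ness and Richardson--Slodowy (cf. \cite{rs}),
these orbits are closed, and the critical points in the real orbit form a
single $\mathrm{SO}(n)$--orbit. In particular, some homogeneous
$\mathrm{SL}(n,\CM)$--invariant polynomial of positive degree does not
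vanish at $u$.

For $6\le n\le8$ the ring of invariants has one generator, and the
complement of its zero set is the open $\mathrm{GL}(n,\CM)$--orbit
(\cite{sk}, \cite{hi}). So $u$ belongs to an open
$\mathrm{GL}(n,\RM)$--orbit. These orbits are known (cf. \cite{lpv}), and
we list below a representative of each of them which satisfies (\ref{min}).
By the above, $u$ is equal to one of these representatives, up to a
positive factor and an orthogonal transformation.

If $n=6$, they are $\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$ and
$e^{123}+e^{456}$. For the second one and $v=e_1+ie_4$, the endomorphism
$A_v=e^{23}+ie^{56}$ is not nilpotent.

If $n=7$, they are
$$\epsilon e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},
\qquad\epsilon=\pm1,$$
and $\epsilon=1$ gives the standard $G_2$--form. For $v=e_1+ie_4$, the
endomorphism $A_v$ preserves the span of $e_2,e_3,e_6,e_7$. Its restriction
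to this space is $\epsilon e^{23}+e^{67}-ie^{26}+ie^{37}$, with Pfaffian
$\epsilon-1$. Nilpotency thus forces $\epsilon=1$.

If $n=8$, they are the forms $B([\cdot,\cdot],\cdot)$ on the Lie algebras
$\mathfrak{su}(3)$, $\mathfrak{su}(2,1)$ and $\mathfrak{sl}(3,\RM)$. Here
$B$ is the Killing form, and the scalar product is $-B(\cdot,\vartheta
\cdot)$ for a Cartan involution $\vartheta$. One has
$A_v=-\vartheta\circ\mathrm{ad}_v$, so
$A_v^2=\mathrm{ad}_{\vartheta v}\circ\mathrm{ad}_v$, and (\ref{min}) holds.
Each of the three algebras has a Cartan subalgebra on which
$\vartheta=\pm\Id$. Its complexification has dimension $2$, so it contains
a null vector $v\ne0$. Then $A_v^2=\pm\mathrm{ad}_v^2$ is semisimple and
non--zero. Hence the case $n=8$ does not occur.
\end{proof}

\begin{epr}\label{three} On a compact manifold of negative sectional
curvature and dimension $6\le n\le8$, every twistor $3$--form vanishes.
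\end{epr}

\begin{proof} Suppose that $u\not\equiv0$ is a twistor $3$--form, and let
$x$ be a point where $|u|$ is maximal. By Proposition \ref{nil} and Lemma
\ref{alg}, $n$ is $6$ or $7$. Near $x$ we make the conformal change
(\ref{conf}), where $s$ is the constant multiple of $|u|$ for which
$\hat u$ is pointwise one of the two forms of Lemma \ref{alg}. Since $ds=0$
and $\n ds\le0$ at $x$, the Ricci tensor of $\hat g$ satisfies at this
point
\begin{equation}\label{ric}
\widehat{\Ric}=\Ric+(n-2)s^{-1}\n ds+s^{-1}\tr(\n ds)\,g\le\Ric<0.
\end{equation}

If $n=7$, Lemma \ref{kil} shows that $\hat u$ defines a nearly parallel
$G_2$--structure. Then $\widehat{\Ric}\ge0$, contradicting (\ref{ric}).

If $n=6$, we work with $\hat g$ on a small ball around $x$. The complex
$3$--form $\Omega:=\hat u+i*\hat u$ is a twistor form. It is also the
complex volume form of an $\mathrm{SU}(3)$--structure. The eigenbundle of
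$*$ containing $\Omega$ is the symmetric square of a half--spinor bundle
$S$, and $\Omega=\psi\otimes\psi$ for a section $\psi$ of $S$ of constant
non--zero length.

Let $\mathcal O$ be the $\mathrm{Spin}(6,\CM)$--orbit of a pair of highest
weight vectors in $(TM\otimes\CM)\times S^*$, at some point of the ball. By
(\ref{tw}), $\hat\n\Omega$ has no component in the Cartan summand of
$T^*M\otimes\mathrm{Sym}^2S$. This gives
$$\sigma(\psi)\,\sigma(\hat\n_v\psi)=0,\qquad\forall\ (v,\sigma)\in
\mathcal O.$$
The two factors are holomorphic functions on the connected manifold
$\mathcal O$, and the first is not identically zero. So the second
vanishes, which means that $\hat\n\psi$ has no component in the Cartan
summand of $T^*M\otimes S$. In other words, $\psi$ is a twistor spinor. A
metric with a twistor spinor of constant non--zero length is Einstein with
non--negative scalar curvature (cf. \cite[Chapter 2]{bfgk}). This again
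contradicts (\ref{ric}).
\end{proof}

\section{The classification}

Let us call a $2$--form $u$ on $(M,g)$ {\em conformally K\"ahler} if
$u=s^3\omega$, where $s$ is a positive function on $M$ and $\omega$ is the
fundamental form of a K\"ahler structure with metric $s^{-2}g$. By
(\ref{conf}), every such form is a twistor form. We can now prove the
converse.

\begin{ath}\label{main} Let $u\not\equiv0$ be a twistor $2$--form on a
compact Riemannian manifold $(M^n,g)$, $n\ge4$.

1. If the geodesic flow of $g$ is Anosov, in particular if the sectional
curvature is negative, then $u$ is conformally K\"ahler, and every twistor
$2$--form on $M$ is a constant multiple of $u$.

2. If the sectional curvature is non--positive, then $u$ is parallel or
conformally K\"ahler.
\end{ath}

\begin{proof} In both cases $g$ has no conjugate points (in the first case
by \cite{kl}), so $M$ is aspherical. Except for the uniqueness, the
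statements follow from Proposition \ref{sq} and Theorem \ref{asph}.

Suppose that the geodesic flow is Anosov and that $u,u'$ are linearly
independent twistor $2$--forms. Every non--trivial constant linear
combination of $u$ and $u'$ has scalar square and no zeros. Thus $u$ and
$u'$ are independent at every point, and $uu'+u'u$ is a multiple of the
identity. The component of $u'$ pointwise orthogonal to $u$ is therefore
invertible and anticommutes with the complex structure $J$ defined by $u$.
It is the real part of a non--degenerate form of type $(2,0)$, so
$c_1(M,J)=0$. By Yau's theorem $M$ has a Ricci--flat metric, and by the
Cheeger--Gromoll theorem $\pi_1(M)$ is virtually Abelian. This is
impossible, since $\pi_1(M)$ has exponential growth \cite{kl}.
\end{proof}

For instance, a metric with Anosov geodesic flow has no non--zero twistor
$2$--forms if $n\ge5$ is odd. The same holds for all $n\ge4$ if $M$ is
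homotopy equivalent to a compact real hyperbolic manifold, because
$\pi_1(M)$ is then not a K\"ahler group \cite{ct}.

\begin{ath}\label{low} Let $(M^n,g)$ be a compact oriented manifold of
negative sectional curvature, with $4\le n\le7$. If $u\not\equiv0$ is a
twistor $p$--form with $1\le p\le n-1$, then $n=4$ or $n=6$, and $u$ or
$*u$ is a conformally K\"ahler $2$--form.
\end{ath}

\begin{proof} Replacing $u$ by $*u$ if necessary, we may assume
$p\le n/2$. The case $p=1$ is excluded by Theorem \ref{ds} and the case
$p=3$ by Proposition \ref{three}. For $p=2$ we apply Theorem \ref{main}.
\end{proof}

We conclude with two questions which remain open. Is every twistor form on
a compact negatively curved manifold parallel for some conformal metric,
after the rescaling (\ref{conf})? By Theorem \ref{main} and Proposition
\ref{three}, the first undecided case is that of $4$--forms in dimension
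$8$, where compact quotients of the quaternionic hyperbolic plane provide
examples which are not of K\"ahler type. The second question is algebraic:
does the hypothesis of Lemma \ref{alg} hold for some non--zero $3$--form in
dimension $n\ge9$? By Proposition \ref{nil}, a negative answer would extend
Proposition \ref{three} to all $n\ge6$.

\end{document}
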